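\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\OSG}{\mathcal{OSG}}
\newcommand{\ICG}{\mathcal{ICG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcounter{claimno}
\newcommand\Claim[1]{\refstepcounter{claimno}%
  \smallskip\noindent\emph{Claim \textup{\arabic{claimno}:} #1}}

\title[All limits of string graphs]{On the Classification of String Graph Limits and the Complexity of a Typical String Graph}
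\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all limits of convergent sequences of string graphs, solving a problem of Janson and Uzzell. The classification gives a structure theorem for every string graph: after $\eps n^2$ pairs are changed, the vertices are connected sets in a planar graph of bounded size, and adjacency is prescribed except between sets that touch. We deduce that every string graph is close to one that can be drawn with $O(n^2\log n)$ crossings, and we prove that a typical string graph needs this many. The classification also covers outer-string graphs, incomparability graphs, and curves on any surface.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The limits of a graph class record what its large members can look like. Those of maximum entropy describe a typical member, but they say nothing about the others. For a few geometric classes, such as interval graphs~\cite{DHJ}, all limits are known. In this paper we find all limits of string graphs, and we use the answer to study how complicated a drawing of a string graph has to be.

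A \emph{string graph} is the intersection graph of finitely many curves in the plane. It is an \emph{outer-string graph} if the curves can be placed in a disk, each with an endpoint on the boundary. Curves that join two opposite sides of a rectangle give exactly the \emph{incomparability graphs} of partial orders~\cite{GRU}. We write $\SG$, $\OSG$, and $\ICG$ for these three classes.

Typical string graphs are well understood. Pach and T\'oth~\cite{PT} showed that there are $2^{(3/4+o(1))\binom n2}$ string graphs on $n$ vertices. Building on work of Hatami, Janson, and Szegedy~\cite{HJS}, Janson and Uzzell~\cite{JU} found the maximum-entropy limits of the three classes and conjectured which of them is the limit of a random string graph. Pach, Reed, and Yuditsky~\cite{PRY} confirmed this: almost every string graph is covered by five cliques, two of which have no edge between them.

Janson and Uzzell also posed the problem of classifying \emph{all} limits of the three classes. This is a question about arbitrary string graphs. Earlier results in that direction locate a useful substructure, such as a dense incomparability subgraph~\cite{FP}, two large sets with no edge between them~\cite{Tomon}, or a small separator~\cite{Lee}. We describe the whole graph, up to a small error, and the description has a converse.

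Our second subject is the size of a representation. Some string graphs require exponentially many crossings~\cite{KM}. For a typical string graph, it was known that a bounded number of crossings for each pair of curves is not enough~\cite{PT}, and that $2n$ is enough~\cite{PRY}. We show that the right number is polylogarithmic, and we find the order of the total number of crossings.

\subsection{Preliminaries}\label{se:prelims}

We follow \cite{Lovasz} for graph limits. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. For a class $\PP$, we let $\widehat\PP$ be the set of graphons that are limits of graphs in $\PP$ whose orders tend to infinity, and we let $\PP^L_n$ be the set of members of $\PP$ with vertex set $[n]$. ``Almost every'' graph in $\PP$ refers to the uniform distribution on $\PP_n^L$ as $n\to\infty$. To \emph{change} a pair of vertices is to add or delete the edge between them. We write $\log$ for $\log_2$.

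A \emph{drawing} of a string graph is a representation by simple curves that have finitely many common points, each of which is a proper crossing of exactly two curves. Every intersection graph of pathwise-connected sets in the plane has a drawing \cite[Lemma A.1]{JU}, and we may take the curves to be polygonal. Let $\xi(G)$ be the least number of crossings in a drawing of $G$. The \emph{rank} $\rho(G)$ is the least $k$ such that $G$ has a drawing in which any two curves cross at most $k$ times.

It is convenient to replace the plane by a finite graph.

\begin{definition}\label{de:host}
A \emph{host} is a finite graph $H$ with a (possibly empty) list of vertex sets $T_1,\dots,T_q$. A \emph{region} is a nonempty set of vertices that induces a connected subgraph and intersects every $T_i$. Two regions \emph{meet} if they share a vertex, \emph{touch} if they are disjoint but joined by an edge, and are \emph{apart} otherwise.

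For a family $\HH$ of hosts, $\II(\HH)$ is the class of intersection graphs of regions, not necessarily distinct, of a host in $\HH$. We call $\HH$ \emph{admissible} if it is closed under adding a new vertex adjacent just to the two ends of an edge, and some bipartite graph is not in $\II(\HH)$.
\end{definition}

The class $\II(\HH)$ is always hereditary. Planar hosts, with an empty list, give $\SG$: a drawing is itself a plane graph, and a region is a pathwise-connected set. In the same way, graphs embedded in a disk, with $T_1$ the set of vertices on the boundary, give $\OSG$ (see \cite[Lemma A.2]{JU}). Graphs embedded in a rectangle, with $T_1$ and $T_2$ the sets of vertices on two opposite sides, give $\ICG$. We may also take all graphs embeddable in a fixed compact surface, or all graphs with no $K_t$ minor, where $t\ge4$.

All these families are admissible. Indeed, if the bipartite graph obtained by subdividing each edge of $K_t$ once is an intersection graph of regions of $H$, then $H$ has a $K_t$ minor.

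\begin{definition}\label{de:template}
A \emph{template} on a set $V$ assigns to each $v\in V$ a region $S_v$ of one host. A graph on $V$ \emph{fits} the template if distinct vertices are adjacent whenever their regions meet, and nonadjacent whenever their regions are apart.

For $V=[0,1]$ we require the assignment to be measurable. A graphon $W$ \emph{violates} the template at $(x,y)$ if $S_x$ and $S_y$ meet and $W(x,y)<1$, or if they are apart and $W(x,y)>0$.
\end{definition}

There is no condition on regions that touch. In the planar case one may picture a map, in which each vertex occupies a connected group of countries. Groups that overlap are adjacent, groups with no common border are not, and for groups that only share a border we are free to choose.

\subsection{Main Results}\label{se:results}

Our first theorem says that this picture accounts for every limit. It applies in particular to $\SG$, $\OSG$, and $\ICG$.

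\begin{theorem}\label{th:limits}
Let $\HH$ be admissible, let $\PP=\II(\HH)$, and let $W$ be a graphon. The following are equivalent.
\begin{enumerate}
\item $W\in\widehat\PP$.
\item For every $k$ and almost every $(x_1,\dots,x_k)\in[0,1]^k$, there are regions $S_1,\dots,S_k$ of a host in $\HH$ such that, for $i\ne j$,
\[
S_i\text{ and }S_j\ \begin{cases}
\text{meet} & \text{if } W(x_i,x_j)=1,\\
\text{touch} & \text{if } 0<W(x_i,x_j)<1,\\
\text{are disjoint} & \text{if } W(x_i,x_j)=0.
\end{cases}
\]
\item For every $\eps>0$, there is a template on $[0,1]$, with host in $\HH$, that $W$ violates only on a set of measure less than $\eps$.
\end{enumerate}
\end{theorem}

Thus the limits of string graphs form the $L^1$-closure of the graphons that obey a planar template, and touching is the only source of randomness in them. For finite graphs the theorem takes the following form.

\begin{theorem}\label{th:structure}
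Let $\HH$ be admissible. For every $\eps>0$ there is a $k$ such that every $n$-vertex graph in $\II(\HH)$ can be made to fit a template, whose host is in $\HH$ and has at most $k$ vertices, by changing at most $\eps n^2$ pairs. Conversely, every graph that fits a template with host in $\HH$ belongs to $\II(\HH)$.
\end{theorem}

For string graphs there is a version for every maximum degree. Up to the value of $k$, the case $\Delta=n$ is the planar case of Theorem~\ref{th:structure}.

\begin{theorem}\label{th:degree}
For every $\eps>0$ there is a $k$ with the following property. Let $1\le\Delta\le n$, and let $G$ be an $n$-vertex string graph with maximum degree at most $\Delta$. Then $G$ can be made to fit a template, whose host is planar and has at most $kn/\Delta$ vertices, by changing at most $\eps\Delta n$ pairs.
\end{theorem}

Almost every string graph is an intersection graph of convex sets~\cite{PRY}. Theorem~\ref{th:structure} gives a counterpart that holds for every string graph.

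\begin{corollary}\label{co:convex}
For every $\eps>0$ there is a $k$ such that every $n$-vertex string graph differs in at most $\eps n^2$ pairs from an intersection graph of connected plane sets, each a union of at most $k$ convex sets.
\end{corollary}

Next we turn to drawings. The constants $c$ and $C$ in the next two theorems are absolute.

\begin{theorem}\label{th:drawing}
There is a constant $C$ such that, for every $\eps>0$ and all sufficiently large $n$, every $n$-vertex string graph differs in at most $\eps n^2$ pairs from a string graph that has a drawing with at most $Cn^2\log n$ crossings in all, and at most $C\log^3 n$ between any two curves.
\end{theorem}

\begin{theorem}\label{th:typical}
There are constants $c,C>0$ such that almost every string graph $G$ on $n$ vertices satisfies
\[
cn^2\log n\le\xi(G)\le Cn^2\log n
\qquad\text{and}\qquad
c\log n\le\rho(G)\le C\log^3n .
\]
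\end{theorem}

Finally, we deduce from \cite{PRY} the labeled case of the conjecture of Janson and Uzzell on outer-string graphs \cite[Conjecture 6.4]{JU}. Let $W^r_a$ be the graphon with $r$ equal parts that is $1/2$ between different parts and $1$ within each part, except that one part is split in the ratio $a:(1-a)$ and the graphon is $0$ between the two pieces.

\begin{theorem}\label{th:outer}
A uniformly random element of $\OSG_n^L$ converges in probability to $W^3_{1/2}$.
\end{theorem}

Several ingredients come from earlier work. Approximating the members of a hereditary class by bounded patterns of complete, empty, and unrestricted pairs is a standard use of regularity \cite{BT,AS}. Our contribution is to identify the patterns that occur. Templates whose regions are single vertices are the planar clique coverings of Kratochv\'il, Goljan, and Ku\v cera~\cite{KGK}, who proved that they give string graphs. For incomparability graphs, another description of the limits can be obtained from Janson's poset limits~\cite{JansonPoset}. The recursion in Section~\ref{se:drawing} and the count in Lemma~\ref{le:twofamilies} adapt the work of Fox, Frati, Pach, and Pinchasi~\cite{FFPP} on tangencies between $x$-monotone curves. For tangencies between general curves, see Pach, Rubin, and Tardos~\cite{PRT}.

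We obtain $k$ by compactness and give no estimate for it. We also do not determine the exponent of $\log n$ in the rank.

\subsection{Results from Graph Limit Theory and on String Graphs}\label{se:tools}

We collect here the published results that we use.

Let $G(n,W)$ be the $W$-random graph. If $\PP$ is hereditary, then $W\in\widehat\PP$ if and only if $G(n,W)\in\PP$ almost surely for every $n$ \cite[Theorem 3.3]{JansonHered}. The set $\widehat\PP$ is closed in the cut metric, and hence in $L^1$. Every sequence of graphs with orders tending to infinity has a convergent subsequence. If $G_n\to W$, then the vertices of $G_n$ can be ordered so that the associated step graphons satisfy $\|W_{G_n}-W\|_\square\to0$ \cite[Theorem 11.59]{Lovasz}.

\begin{theorem}[\cite{Lee,LT}]\label{th:separators}
\leavevmode
\begin{enumerate}
\item A string graph with $s$ vertices and $m$ edges has a set of $O(\sqrt m)$ vertices whose removal leaves components with at most $2s/3$ vertices each.
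\item For $r\ge1$, a planar multigraph with $s$ vertices and maximum degree at most $4$ has a set of $O(s/\sqrt r)$ edges whose removal leaves components with at most $r$ vertices each.
\end{enumerate}
\end{theorem}

Following \cite{PRY}, an ordered partition $(V_1,V_2,V_3,V_4)$ of the vertices of a graph is \emph{great} if $V_1$, $V_2$, and $V_3$ are cliques and $V_4$ splits into two cliques with no edge between them.

\begin{theorem}[\cite{PRY}]\label{th:PRY}
Every graph with a great partition is a string graph. Almost every string graph has a great partition whose parts have size $(1/4+o(1))n$. The number of pairs consisting of a graph on $[n]$ and a great partition of it is $(6+o(1))\abs{\SG^L_n}$.
\end{theorem}

We prove Theorem~\ref{th:limits} in Section~\ref{se:limits}, its finite versions in Section~\ref{se:structure}, and Theorem~\ref{th:drawing} in Section~\ref{se:drawing}. Section~\ref{se:random} treats random string graphs and random outer-string graphs. It uses one counting lemma, which is proved in Section~\ref{se:lower}.

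\section{Proof of Theorem~\ref{th:limits}}\label{se:limits}

We start with the converse statement in Theorem~\ref{th:structure}.

\begin{lemma}\label{le:fit}
If $\HH$ is admissible and $G$ fits a template with host in $\HH$, then $G\in\II(\HH)$.
\end{lemma}

\begin{proof}
For each edge $uv$ of $G$ whose regions touch, choose an edge $pp'$ of the host with $p\in S_u$ and $p'\in S_v$. Add a new vertex adjacent to $p$ and $p'$, and put it into $S_u$ and $S_v$ only. The new host is in $\HH$, and $G$ is the intersection graph of the new regions.
\end{proof}

The main step is (i)$\implies$(ii). We replace each point $x_i$ by many nearby points and build on them one particular graph of $\PP$. In that graph, each value strictly between $0$ and $1$ is witnessed by a vertex of its own. Cutting the region of this vertex just short of its target produces the required contact.

\begin{proof}[Proof of Theorem~\ref{th:limits}]
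Let $\chi(x,y)$ be $0$, $*$, or $1$ according as $W(x,y)=0$, $0<W(x,y)<1$, or $W(x,y)=1$.

(i)$\implies$(ii). Fix $k$. By Lebesgue's density theorem, for almost every $(x_1,\dots,x_k)\in(0,1)^k$, each $(x_i,x_j)$ with $i\ne j$ is a density point of the level set of $\chi$ that contains it. Fix such a tuple and write $\chi_{ij}=\chi(x_i,x_j)$. Let $B$ be a bipartite graph not in $\PP$, and let $t=\max\{k,\abs{V(B)}\}$.

\Claim{There are disjoint $t$-element sets $Y_1,\dots,Y_k$, each declared \emph{full} or \emph{empty}, such that $\PP$ contains every graph on $\bigcup_iY_i$ that obeys the following rules. Full sets are cliques, empty sets are independent, and $Y_i$ is joined to $Y_j$ completely if $\chi_{ij}=1$ and not at all if $\chi_{ij}=0$.}\label{cl:blowup}

For each $i$, choose $4^t$ points independently and uniformly from $(x_i-\delta,x_i+\delta)$. If $\delta$ is small, then with positive probability $\chi(y,y')=\chi_{ij}$ whenever $y$ and $y'$ are chosen for different indices $i$ and $j$. Moreover, (i) implies that the following holds almost surely: if a graph on some of the chosen points has $W>0$ on its edges and $W<1$ on its non-edges, then it is in $\PP$. Fix an outcome with both properties. By Ramsey's theorem, the points chosen for $i$ contain a $t$-set $Y_i$ on whose pairs $W$ is always positive or always zero. Declare $Y_i$ full in the first case and empty in the second. This proves the claim.

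\Claim{If $\chi_{ij}=*$, then $Y_i$ or $Y_j$ is full.}\label{cl:full}

Otherwise, since the edges between $Y_i$ and $Y_j$ are unrestricted, Claim~\ref{cl:blowup} would give $B\in\PP$.

\smallskip
Orient each pair with $\chi_{ij}=*$ towards a full set, and write $i\to j$ if it is oriented towards $Y_j$. In each $Y_j$ choose a vertex $a_j$ and, for each $i\to j$, a further vertex $b_{ij}$, all distinct. Let $F$ be the graph that obeys the rules of Claim~\ref{cl:blowup} and in which, for each $i\to j$, the only edge between $Y_i$ and $Y_j$ is $a_ib_{ij}$. Then $F\in\PP$, so $F$ is the intersection graph of regions $R(v)$ of a host $H\in\HH$.

Let $i\to j$. The regions $R(a_i)$ and $R(a_j)$ are disjoint. The region $R(b_{ij})$ meets the first by the choice of $F$, and the second because $Y_j$ is a clique. Take a shortest path within $R(b_{ij})$ from $R(a_j)$ to $R(a_i)$, and let $P_{ij}$ be its vertex set without the last vertex. Then $P_{ij}$ is disjoint from $R(a_i)$ and is joined to it by an edge. Define
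\[
S_j=R(a_j)\cup\bigcup_{i\to j}P_{ij}.
\]
This set is connected and contains the region $R(a_j)$, so it is a region.

\Claim{The regions $S_1,\dots,S_k$ are as required in \textup{(ii)}.}

If $\chi_{ij}=1$, then already $R(a_i)$ and $R(a_j)$ meet. If $\chi_{ij}=0$, then $F$ has no edge between $Y_i$ and $Y_j$, so $S_i$ and $S_j$ are disjoint. If $i\to j$, then the only edge between $Y_i$ and $Y_j$ is $a_ib_{ij}$, so
\[
S_i\cap S_j= R(a_i)\cap P_{ij}=\emptyset .
\]
An edge joins $P_{ij}$ to $R(a_i)$, so $S_i$ and $S_j$ touch.

\smallskip
(ii)$\implies$(iii). Divide $[0,1]$ into equal intervals $I_1,\dots,I_k$, and choose $x_i\in I_i$ independently and uniformly. Let $D$ be the set of points $(x,y)$ that lie in some $I_i\times I_j$ with $i\ne j$ and satisfy $\chi(x,y)\ne\chi(x_i,x_j)$. The indicator of each level set of $\chi$ is the $L^1$-limit, as $k\to\infty$, of its averages over the squares $I_i\times I_j$. Hence the expected measure of $D$ tends to $0$.

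For large $k$ we may therefore choose the $x_i$ so that the regions in (ii) exist and $D$ has measure less than $\eps-1/k$. Put $S_x=S_i$ for $x\in I_i$. For $i\neq j$, the regions $S_i$ and $S_j$ meet only if $\chi(x_i,x_j)=1$, and they are apart only if $\chi(x_i,x_j)=0$. So every violation lies in $D\cup\bigcup_iI_i\times I_i$, which has measure less than $\eps$.

(iii)$\implies$(i). Define $W'$ by correcting $W$ to $0$ or $1$ wherever it violates the template. The graph $G(n,W')$ almost surely fits a template with the same host, so $W'\in\widehat\PP$ by Lemma~\ref{le:fit}. Since $\|W-W'\|_1<\eps$ and $\widehat\PP$ is closed, $W\in\widehat\PP$.
\end{proof}

\begin{remark}
Regions that pairwise touch form a complete minor. So if $W\in\widehat\SG$, then almost no five points have $0<W<1$ on all their pairs. By Tur\'an's theorem, the set $\{0<W<1\}$ has measure at most $3/4$. This explains the exponent in the theorem of Pach and T\'oth.
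\end{remark}

\begin{remark}
One might expect at least the $\{0,1\}$-valued limits to be the intersection graphons of random compact sets. This is false. Let $Z$ be a closed nowhere dense subset of $\mathbb R/\mathbb Z$ of positive measure. Take two cliques, each a copy of $\mathbb R/\mathbb Z$, and make $x$ in the first nonadjacent to $y$ in the second exactly when $x-y\in Z$. This graphon obeys a template with host $K_2$, so it is in $\widehat\SG$.

Any two disjoint compact plane sets are separated by one of countably many pairs of disjoint open sets. A measurable representation by compact sets would therefore make the graphon vanish almost everywhere on a product $A\times A'$ of positive measure, with $A$ in the first clique and $A'$ in the second. The convolution $\mathbf 1_A*\mathbf 1_{-A'}$ would then be continuous, nonzero, and supported in $Z$, which is impossible.
\end{remark}

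\section{Proofs of Theorems~\ref{th:structure} and~\ref{th:degree}}\label{se:structure}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
The converse is Lemma~\ref{le:fit}. Suppose that the first assertion fails for some $\eps$, and for each $k$ let $G_k$ be a counterexample, with $n_k$ vertices. Each fixed graph in $\II(\HH)$ fits the template given by its own representation, so $n_k\to\infty$. Passing to a subsequence and ordering the vertices, we may assume that $\|W_{G_k}-W\|_\square\to0$ for a graphon $W$.

The proof of Theorem~\ref{th:limits} gives a template, constant on each of finitely many intervals, that $W$ violates on a set of measure less than $\eps$. Let $M$ and $A$ be the sets of pairs $(x,y)$ whose regions meet and are apart, respectively. Give the $v$th vertex of $G_k$ the region $S_{v/n_k}$. The number of pairs that must be changed is at most
\[
n_k^2\Bigl(\int_M(1-W_{G_k})+\int_AW_{G_k}\Bigr)+O(n_k).
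\]
Both $M$ and $A$ are finite unions of rectangles. Hence the expression in parentheses tends to $\int_M(1-W)+\int_AW<\eps$. The host is fixed, so this is a contradiction for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
Let $K\ge1$ be a constant to be chosen. As long as some component has $s>K\Delta$ vertices, remove from it a separator of $O(\sqrt{\Delta s})$ vertices by Theorem~\ref{th:separators}(i), and charge $O(\sqrt{\Delta/s})$ to each of its vertices. The successive charges to one vertex grow geometrically, so they add up to $O(1/\sqrt K)$. Hence $O(n/\sqrt K)$ vertices are removed. Choose $K=K(\eps)$ so that at most $\eps\Delta n/2$ edges are incident with them. Delete these edges, keeping the removed vertices as isolated vertices.

Every component now has at most $K\Delta$ vertices. Collect the components into at most $n/(K\Delta)+1\le 2n/\Delta$ groups of at most $2K\Delta$ vertices each. Every group is a string graph. Apply Theorem~\ref{th:structure} to each group with $\eps/(4K)$ in place of $\eps$. In all, this changes at most
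\[
\frac{\eps}{4K}\cdot2K\Delta\cdot n=\frac{\eps\Delta n}2
\]
pairs. The disjoint union of the resulting hosts is planar and has $O_\eps(n/\Delta)$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:convex}]
By Theorem~\ref{th:structure}, it is enough to represent a graph $G$ that fits a template with a planar host $H$ on at most $k$ vertices. Form a graph $G^*$ on the pairs $(v,p)$ with $p\in S_v$. Join distinct pairs $(u,p)$ and $(v,p')$ if $p=p'$, or if $pp'\in E(H)$ and $u$ and $v$ are equal or adjacent.

The vertices of $G^*$ are partitioned into cliques indexed by $V(H)$, and all other edges follow edges of $H$. Every such graph is an intersection graph of plane convex sets \cite{KK,PRY}. Represent $v$ by the union of the sets assigned to the pairs $(v,p)$. This union is connected, and two such unions intersect exactly when the corresponding vertices are adjacent in $G$.
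\end{proof}

\section{Proof of Theorem~\ref{th:drawing}}\label{se:drawing}

There are only finitely many planar hosts with at most $k$ vertices. Theorem~\ref{th:drawing} therefore follows from Theorem~\ref{th:structure} and the next lemma.

\begin{lemma}\label{le:drawing}
There is an absolute constant $C$ with the following property. For every planar host $H$ and all sufficiently large $n$, every $n$-vertex graph $G$ that fits a template with host $H$ has a drawing with at most $Cn^2\log n$ crossings in all, and at most $C\log^3n$ between any two curves.
\end{lemma}

A \emph{bridge} between two disjoint curves in a family is an arc that joins them, does not end at a crossing, and otherwise avoids all curves in the family.

\begin{proof}
Let $q=2^{\abs{V(H)}}$, and let $b=2^d$ be the largest power of two with $b\le n/q$. Divide the vertices with each given region into blocks of size $b$, and complete the last block with dummy vertices, which will be deleted at the end. We obtain blocks $V_1,\dots,V_s$ with regions $S_1,\dots,S_s$, where $s\le3q$ and $sb\le2n$.

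We first draw one curve for each block. For each touching pair $S_i,S_j$, choose an edge $pp'$ of $H$ with $p\in S_i$ and $p'\in S_j$, and add a new path $p,u,u',p'$ beside it. Put $u$ into $S_i$ and $u'$ into $S_j$, and introduce the auxiliary region $\{u,u'\}$. The host is still planar, so the intersection graph of all these regions has a drawing. Let $\gamma_i$ be the curve of $S_i$. Then $\gamma_i$ crosses $\gamma_j$ exactly when $S_i$ meets $S_j$, and the auxiliary curves contain pairwise disjoint bridges for the touching pairs. Discard the rest of the auxiliary curves. For a given $H$ there are finitely many possible lists $(S_1,\dots,S_s)$, so we may assume that the curves $\gamma_i$ have $O_H(1)$ crossings.

Replace $\gamma_i$ by a bundle of $b$ parallel curves, one for each vertex of $V_i$, and let any two of them cross once near an end of the bundle. This realizes all the edges between vertices whose regions meet. It uses $O_H(n^2)$ crossings, and $O_H(1)$ for each pair of curves.

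For each touching pair $S_i,S_j$, pull one bundle along the bridge, so that the two bundles run side by side for a short stretch. In this stretch we carry out the following procedure, moving from left to right. A \emph{box of height $h$} is a pair $(A,B)$ with $A\subseteq V_i$, $B\subseteq V_j$, and $\abs A=\abs B=2^h$. It is processed when the curves of $A$ and of $B$ are the $2^h$ curves of their bundles nearest to the other bundle. We start with $(V_i,V_j)$.

If $h=0$, the two curves are next to each other, and we make them cross twice if their vertices are adjacent in $G$. If $h\ge1$, we split each of $A$ and $B$ into two halves uniformly at random, independently of all other choices. We then take the four pairs of halves $(A',B')$ in turn. For each, we reorder the curves within $A$ and within $B$ to bring $A'$ and $B'$ to the front, letting any two curves cross at most once, and we process $(A',B')$. At the end of the stretch we restore the original order of each bundle.

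Every pair in $V_i\times V_j$ forms exactly one box of height $0$, so the result, without the dummy vertices, is a drawing of $G$. In one stretch there are $4^{d-h}$ boxes of height $h\ge1$, and each contributes at most $8\binom{2^h}2\le4\cdot4^h$ crossings. A stretch thus has at most $(4d+3)b^2$ crossings. The total for all stretches is at most $(4d+3)s^2b^2=O(n^2\log n)$, with an absolute constant.

It remains to bound the number of crossings between two curves $f$ and $f'$ in the same bundle. This is at most $1+s+4Z$, where $Z$ is the number of boxes, in all stretches, that contain both curves. Put $\lambda=1/(10d^2)$. Consider a box of height $h\ge1$ that contains both curves. Let $Z_h$ count the boxes containing both among this box and its descendants, and let $M_h=\E e^{\lambda Z_h}$ and $M_0=1$. The curves fall into the same half with probability at most $1/2$, and then they lie together in two independent boxes of height $h-1$. Therefore
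\begin{equation}\label{eq:mgf}
M_h\le e^\lambda\,\frac{1+M_{h-1}^2}2 .
\end{equation}
We claim that $M_h\le1+2h\lambda$ for $h\le d$. By induction, $u=M_{h-1}-1\le2d\lambda\le1/5$, and so $u^2/2\le\lambda/5$. Since $e^\lambda\le1+1.1\lambda$, \eqref{eq:mgf} gives
\[
M_h\le(1+1.1\lambda)(1+u+\lambda/5)\le1+u+2\lambda ,
\]
which proves the claim. In particular, $M_d\le2$.

A bundle takes part in fewer than $s$ stretches, and these are independent. Hence $\E e^{\lambda Z}\le2^s$, and
\[
\mathbb P(Z>30d^3)\le2^se^{-3d}.
\]
There are at most $s4^d$ pairs $f,f'$ to consider. For large $n$, some outcome therefore has $Z\le30d^3$ for all of them.
\end{proof}

\begin{remark}
In one stretch, list the curves of $V_i$ in the order in which they occur in boxes of height $0$, and delete immediate repetitions. At least $b^2/4$ terms remain, and every alternation of two symbols has length $O(\log^3b)$. Thus Davenport--Schinzel sequences on $b$ symbols can have quadratic length already at order $O(\log^3b)$. The earlier constructions known to us~\cite{WP} need a much larger order.
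\end{remark}

\section{Random string graphs}\label{se:random}

The lower bounds in Theorem~\ref{th:typical} already come from the edges between two cliques.

\begin{lemma}\label{le:lower}
There is a constant $c>0$ such that the following holds for large $N$. Let $A$ and $B$ be disjoint sets of size $N$. Of the $2^{N^2}$ graphs $G$ on $A\cup B$ in which $A$ and $B$ are cliques, at most $2^{N^2-N^{3/2}}$ satisfy $\xi(G)\le cN^2\log N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
A graph with a great partition fits a template whose host is $K_5$ minus an edge and whose regions are single vertices. The upper bounds follow from Theorem~\ref{th:PRY} and Lemma~\ref{le:drawing}.

For the lower bounds, let $N=\lfloor n/5\rfloor$. By Theorem~\ref{th:PRY}, we need only consider graphs with a great partition in which $\abs{V_1},\abs{V_2}\ge N$. There are at most $5^n$ ways to choose the five cliques, and each choice leaves at most $3n^2/8$ pairs undecided. Apply Lemma~\ref{le:lower} to the first $N$ vertices of $V_1$ and of $V_2$. It shows that at most $5^n2^{3n^2/8-N^{3/2}}$ of these graphs have $\xi(G)\le cN^2\log N$. On the other hand, one balanced partition into four cliques gives $\abs{\SG^L_n}\ge2^{3n^2/8-1}$. This proves the lower bound for $\xi$. The lower bound for $\rho$ follows because $\xi(G)\le\binom n2\rho(G)$.
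\end{proof}

We prove Theorem~\ref{th:outer} by adding a clique to a random outer-string graph and comparing the result with a random string graph.

\begin{proof}[Proof of Theorem~\ref{th:outer}]
Let $m=\lfloor n/3\rfloor$ and $N=n+m$. First choose uniformly a pair consisting of a graph on $[N]$ and a great partition of it. The probability that the parts have sizes $n_i=N/4+z_i$ is proportional to
\[
\binom N{n_1,n_2,n_3,n_4}\,2^{\,z_4-\sum_iz_i^2/2},
\]
apart from a factor of $2$ when $n_4=0$. So the $z_i$ are bounded in probability, and $n_1=m$ with probability bounded away from $0$. Given the partition, $V_4$ is split uniformly and the edges between the parts are independent with probability $1/2$. Hence the edge density tends to $19/32$ in probability.

We draw two conclusions from Theorem~\ref{th:PRY}. First, the edge density of a uniformly random element of $\SG^L_N$ also tends to $19/32$ in probability. Second, almost every string graph has at least six great partitions, obtained by permuting $V_1,V_2,V_3$. So almost all of the pairs above come from graphs with exactly six. Consequently a proportion of $\SG^L_N$ that is bounded away from $0$ has a great partition with $\abs{V_1}=m$. Deleting $V_1$ from such a graph leaves an outer-string graph \cite[Lemma 4.3]{JU}.

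Let $\Omega$ be the set of pairs $(G,K)$ in which $G\in\SG_N^L$, $K$ is a clique of size $m$, and $G-K\in\OSG$. We have shown that $\abs\Omega\ge c'\abs{\SG_N^L}$ for a constant $c'>0$. Joining a clique to an outer-string graph by arbitrary edges always gives a string graph (\cite{KGK}; see \cite[Theorem 1.1]{JU}). So, for a uniform element of $\Omega$, the graph $G-K$ is a uniformly random labeled outer-string graph, and the edges between $K$ and $G-K$ are independent with probability $1/2$.

Let $\ell=\lceil3\log N\rceil$. Call a clique $K$ of size $m$ \emph{generic} if every vertex outside $K$ has at most $2m/3$ neighbors in $K$, and no $\ell$ vertices of $K$ are completely joined to $\ell$ vertices outside $K$. By a union bound, $K$ is generic for almost every element of $\Omega$. If $K\neq K'$ are both generic in $G$, then $K'\setminus K$ is completely joined to $K\cap K'$. The first condition gives $\abs{K\cap K'}\le2m/3$, and then the second gives $\abs{K\cap K'}<\ell$. Since $5m-10\ell>N$ for large $n$, a graph has at most four generic cliques. It follows that a property of almost every graph in $\SG^L_N$ holds for $G$ in almost every element of $\Omega$. Therefore, in probability,
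\[
\frac{e(G-K)}{\binom n2}
=\frac{\frac{19}{32}\binom N2-\binom m2-\frac{nm}2}{\binom n2}+o(1)
=\frac{11}{18}+o(1).
\]
By \cite[Theorems 1.6 and 6.1]{JU}, the distance from a random outer-string graph to the set $\{W^3_a:a\in[0,1]\}$ tends to $0$ in probability. The edge density of $W_a^3$ is $(5+a^2+(1-a)^2)/9$, and this equals $11/18$ only for $a=1/2$.
\end{proof}

We expect Theorem~\ref{th:typical} to hold in a sharper form.

\begin{conjecture}
If $G_n$ is uniformly random in $\SG_n^L$, then $\xi(G_n)/(n^2\log n)$ and $\log\rho(G_n)/\log\log n$ converge in probability to constants.
\end{conjecture}

\section{Proof of Lemma~\ref{le:lower}}\label{se:lower}

The idea is to cut a drawing into small pieces. The way the curves enter the pieces carries little information, so it cannot account for many edges of a random graph. The remaining edges can be undone locally. After passing to a random subfamily, we can undo all of them at once and reach the situation of the following lemma.

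\begin{lemma}\label{le:twofamilies}
Suppose that the curves of a drawing are red and blue, that any two curves of the same color cross, and that no red curve crosses a blue one. Suppose also that $T\ge5$ distinct red--blue pairs are joined by pairwise disjoint bridges. Then there are at least $\frac T{80}\ln\frac T5$ crossings.
\end{lemma}

\begin{proof}
Work on the sphere. The red union and the blue union are disjoint connected plane graphs, and all bridges run across the annulus between them. Take a simple closed curve in this annulus that separates the two unions and crosses each bridge once. List the bridges in their order along it as $(f_1,g_1),\dots,(f_T,g_T)$, where $f_t$ is red and $g_t$ is blue.

Let $f$ and $f'$ be red curves that cross $x$ times, and consider the face of $f\cup f'$ that contains the blue curves. Its boundary walk meets the bridges of $f$ and $f'$ in the listed cyclic order. The walk can pass from one curve to the other only at a crossing, and each crossing has four corners. Hence the subsequence of $(f_t)$ formed by $f$ and $f'$ changes symbol at most $4x$ times.

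Let $w_t$ be the number of distinct curves that occur in the sequence before position $t$ and after the previous occurrence of $f_t$. If there is no previous occurrence, count from the start. Each such curve $f'$ gives a change at position $t$ in the subsequence formed by $f_t$ and $f'$. Define $w'_t$ in the same way for the blue sequence. If $X$ is the total number of crossings, then
\begin{equation}\label{eq:working}
\sum_t(w_t+w_t')\le4X .
\end{equation}

Let $1\le k\le\sqrt{T/5}$. The list contains at least $T/(10k^2)$ disjoint intervals of length $4k^2+1$. The pairs $(f_t,g_t)$ are distinct, so each interval contains more than $2k$ curves of one color, say red. If $t$ is the position at which the $i$th of these curves first appears in the interval, then $w_t\ge i-1$. So at least $k$ positions of the interval have $w_t\ge k$. Thus
\[
\abs{\{t:w_t\ge k\}}+\abs{\{t:w'_t\ge k\}}\ge\frac T{10k}.
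\]
Summing over $k$ and using \eqref{eq:working}, we get $4X\ge\frac T{10}\ln\sqrt{T/5}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:lower}]
Consider a graph $G$ as in the statement, with a drawing that has $X\le N^2\log N$ crossings. Let $E$ be its set of edges between $A$ and $B$. We identify the vertices with their curves.

Form the plane multigraph whose vertices are the crossings and whose edges are the arcs between consecutive crossings. Put $r=N^{0.1}$. By Theorem~\ref{th:separators}(ii), we may delete $O(X/\sqrt r)$ edges so that each component has at most $r$ vertices. Take thin, pairwise disjoint closed neighborhoods of the components, and call them \emph{pieces}. Each piece is a connected planar surface with boundary. It meets at most $2r$ curves, and it meets them in arcs whose ends lie on its boundary. Every crossing lies in exactly one piece. The total number of ends of arcs is $O(X/\sqrt r+N)=O(N^{1.95}\log N)$.

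The \emph{skeleton} of the drawing records, for each piece, the number of boundary circles, the cyclic order of the ends on each circle, the pairing of the ends by the arcs, and the curve to which each arc belongs. This takes $O(\log N)$ bits per end. So there are at most $2^{N^{1.96}}$ skeletons when $N$ is large.

Call a pair $(f,g)\in A\times B$ \emph{forced} if, in some piece, the arcs of $f$ and $g$ cannot be replaced by pairwise disjoint simple arcs in that piece with the same ends. The skeleton determines each piece, with its marked ends, up to homeomorphism. It therefore determines the forced pairs. Every forced pair belongs to $E$.

It follows that at most $2^{N^{1.96}+N^2-N^{1.97}}$ graphs have such a drawing with at least $N^{1.97}$ forced pairs. Also, at most $2^{0.92N^2}$ graphs have $\abs E<N^2/3$. Together these are at most $2^{N^2-N^{3/2}}$ graphs. We may thus assume that $\abs E\ge N^2/3$ and that fewer than $N^{1.97}$ pairs are forced. It remains to show that $X>cN^2\log N$.

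Call a pair in $E$ \emph{bad} if it is forced or its curves cross more than $N^{0.04}$ times. There are at most $2N^{1.97}$ bad pairs. Put $m=\lfloor N^{0.01}\rfloor$, and choose $m$-element sets $A'\subseteq A$ and $B'\subseteq B$ independently and uniformly.

\Claim{With positive probability, all of the following hold.}\label{cl:sample}
\begin{enumerate}
\item No pair in $A'\times B'$ is bad.
\item A piece that contains a crossing of $f\in A'$ with $g\in B'$ meets no third curve of $A'\cup B'$.
\item At least $m^2/5$ pairs of $A'\times B'$ belong to $E$.
\item The curves of $A'\cup B'$ have at most $10X(m/N)^2$ crossings.
\end{enumerate}

The expected number of bad pairs in $A'\times B'$ is at most $2m^2N^{-0.03}=o(1)$. The expected number of triples of curves that violate (ii), and in which $(f,g)$ is not bad, is at most
\[
N^2\cdot N^{0.04}\cdot2r\cdot(m/N)^3=o(1).
\]
The number in (iii) is at most $m^2$ and has mean at least $m^2/3$, so (iii) holds with probability at least $1/6$. By Markov's inequality, (iv) fails with probability at most $1/10$. This proves the claim.

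\smallskip
Fix $A'$ and $B'$ as in Claim~\ref{cl:sample}, and delete all other curves. Let $(f,g)\in E\cap(A'\times B')$. By (i), this pair is not forced. In each piece where $f$ and $g$ cross, we may therefore redraw their arcs so that they are pairwise disjoint. In one of these pieces, which is connected, we join $f$ to $g$ by a bridge.

By (ii), these operations take place in different pieces for different pairs, and they neither create nor destroy crossings within $A'$ or within $B'$. We obtain a drawing as in Lemma~\ref{le:twofamilies}, with $A'$ red, $B'$ blue, and $T\ge m^2/5$. By (iv),
\[
10X\,\frac{m^2}{N^2}\ge\frac{m^2}{400}\ln\frac{m^2}{25}.
\]
Since $m=\lfloor N^{0.01}\rfloor$, this gives $X>cN^2\log N$ for a sufficiently small absolute constant $c>0$.
\end{proof}

\end{document}
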